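\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,booktabs,enumitem,hyperref}
\usepackage[capitalize]{cleveref}
\let\doendproof\endproof
\renewcommand\endproof{~\hfill$\qed$\doendproof}
\newcommand{\N}{\mathbb{N}}
\newcommand{\lm}{{\triangleleft}}
\newcommand{\rmk}{{\triangleright}}
\newcommand{\der}{\Rightarrow}

\title{A growth gap for ET0L and unambiguous indexed languages}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
The number of words of length at most $n$ in a context-free language grows
polynomially or exponentially, and one can decide which. Both facts survive
the addition of reversal-bounded counters. For indexed languages, the
languages of second-order pushdown automata, the dichotomy is known to fail.

We show that a different dichotomy takes its place for ET0L languages and for
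the languages of unambiguous indexed grammars: The growth is at most
$2^{(\log n)^c}$ for some $c$, or at least $2^{n^\delta}$ for some $\delta>0$.
Neither bound can be improved. We also show that decidability is lost: No
algorithm distinguishes exponential from intermediate growth, even for
languages that lie in both classes.
\end{abstract}

\section{Introduction}

One of the most basic measures of a language $L\subseteq\Sigma^*$ is its
\emph{growth}, the function $g_L(n)=|L\cap\Sigma^{\le n}|$. For context-free
languages, it is governed by a simple alternative. If $L$ is \emph{bounded},
that is, contained in some $w_1^*\cdots w_k^*$, then $g_L$ is at most
polynomial. Otherwise, it is exponential~\cite{Incitti,BG}. Which case applies
is decidable~\cite{GS}, even in polynomial time; see~\cite{GKRS} for this and
for the history of the dichotomy.

Counters do not change this picture. Baumann, D'Alessandro, Ganardi, Ibarra,
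McQuillan, Sch\"utze, and Zetzsche~\cite{Baumann} proved the same dichotomy
for pushdown automata with reversal-bounded counters (PRBCA), and showed that
exponential growth is $\mathsf{NP}$-complete for them. Decidability of
boundedness has since been extended to a broad family of systems whose runs
can be amalgamated~\cite{ASSZ}.

\subsubsection{Growth of indexed languages.}
As pointed out in~\cite{Baumann}, the picture does change for second-order
pushdown automata, or equivalently, for Aho's indexed grammars~\cite{Aho}.
Grigorchuk and Mach\`i~\cite{GM} found an indexed language of growth
$2^{\Theta(\sqrt n)}$. Their language is even ET0L~\cite{CEF}. The ET0L
languages~\cite{RS} are a much-studied subclass of the indexed languages,
which contains all context-free languages and the solution sets of word
equations~\cite{CDE}. Adams, Freden, and Mishna~\cite{AFM} computed the
generating functions of a range of unambiguous indexed grammars and found
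further examples of intermediate growth. These works show what can happen.
We are not aware of earlier results that limit what can happen, and we study
two questions:
\begin{enumerate}[leftmargin=*,label=Q\arabic*:]
\item Once intermediate growth is possible, does any gap remain between
polynomial and exponential growth?
\item Can one still decide whether the growth is exponential?
\end{enumerate}

\subsubsection{Contribution I:} We show that a wide gap remains.
\begin{enumerate}[leftmargin=*,label=MR\arabic*:]
\item Every ET0L language has growth at most $2^{(\log n)^c}$ for some $c$, or
at least $2^{n^\delta}$ for some $\delta>0$.
\item The same holds for the language of every unambiguous indexed grammar.
\end{enumerate}
This excludes growth such as $2^{2^{\sqrt{\log n}}}$ or
$2^{n^{1/\log\log n}}$. The proof also gives an analogue of boundedness: Below
the gap, every word of length $n$ is a product of polylogarithmically many
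words, each of which has a description of polylogarithmic length.

The main difficulty is that we count words, whereas pumping produces
derivations. In (MR1) there is no bound on the ambiguity. Moreover, pumping an
indexed derivation changes the stack. Two choices that lead to different words
before pumping might therefore lead to the same word afterwards. We show that
if a loop makes words grow only polynomially, then it acts on the relevant
words by invertible recurrences. A difference between two words can be
observed in a finite group, where these recurrences are permutations. Hence
the difference returns again and again.

We combine this with Simon's factorization forests~\cite{Simon}. Finite
semigroups have been used to summarize the stacks of indexed grammars by
Mandel, Mascle, and Zetzsche~\cite{MMZ}, for computing downward closures. Our
distinction between slow and fast loops is the familiar one between polynomial
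and exponential ambiguity~\cite{WS}, and \cref{lem:branching} adapts the
commutation argument of Ginsburg and Spanier~\cite{GS}.

\subsubsection{Contribution II:} The answer to (Q2) is negative.
\begin{enumerate}[leftmargin=*,label=MR\arabic*:,start=3]
\item It is undecidable whether an ET0L language, or the language of an
unambiguous indexed grammar, has exponential or intermediate growth.
\end{enumerate}
This proof is short. It turns growth into a comparison of two weighted
automata. We then encode Post's correspondence problem by a quadratic form, as
is classical for probabilistic automata~\cite{Paz}, and amplify by repetition,
as is done for the big-O problem in~\cite{CKMP}.

\section{Main Results: Growth and indexed grammars}\label{sec:results}

\begin{table}[t]
\centering
\begin{tabular}{lll}\toprule
Class & Possible growth & Is it exponential?\\\midrule
Context-free & polynomial or exponential & in $\mathsf P$~\cite{GKRS}\\
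PRBCA & polynomial or exponential & $\mathsf{NP}$-complete~\cite{Baumann}\\
ET0L, & quasi-polynomial or & undecidable\\
unambiguous indexed~~ & stretched exponential (Thm.~\ref{thm:gap})~~
  & (Thm.~\ref{thm:undec})\\\bottomrule
\end{tabular}
\medskip
\caption{Growth dichotomies and the problem of deciding exponential growth.}
\label{tab:results}
\end{table}

\subsubsection{Growth.}
A language $L$ has \emph{quasi-polynomial growth} if
$g_L(n)\le 2^{(\log n)^c}$ for some $c$ and all large $n$. It has
\emph{stretched exponential growth} if $g_L(n)\ge 2^{n^\delta}$ for some
$\delta>0$ and all large $n$. As in~\cite{Baumann}, the growth is
\emph{exponential} if $g_L(n)\ge 2^{\delta n}$ for some $\delta>0$ and
infinitely many $n$. It is \emph{intermediate} if it is neither exponential
nor bounded by a polynomial. Logarithms are to base $2$.

\subsubsection{Indexed grammars and ET0L systems.}
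An \emph{indexed grammar} $G=(N,\Sigma,I,P,S)$ has finite sets of nonterminals
$N$, terminals $\Sigma$, stack symbols $I$, and productions $P$, and a start
symbol $S\in N$. For $x\in(N\cup\Sigma)^*$ and $s\in I^*$, let $x[s]$ be the
word $x$ with the stack $s$ attached to each nonterminal. There are three
kinds of productions:
\begin{itemize}
\item a \emph{plain} production $A\to x$ rewrites $A[s]$ into $x[s]$,
\item a \emph{push} production $A\to Bf$ rewrites $A[s]$ into $B[fs]$,
\item a \emph{pop} production $Af\to x$ rewrites $A[fs]$ into $x[s]$.
\end{itemize}
We set $L(G)=\{w\in\Sigma^*\mid S[\varepsilon]\der^* w\}$. The grammar is
\emph{unambiguous} if each word has at most one derivation tree.

A \emph{table} $t$ assigns to each letter $A$ of some alphabet a finite set
$t(A)$ of words. Applying $t$ to a word means replacing every occurrence of
every letter $A$, independently, by a word from $t(A)$. An \emph{ET0L system}
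consists of a start letter and finitely many tables. It generates the terminal
words obtainable by applying a sequence of tables. Restricting these sequences
to a regular set does not change the class of languages~\cite{RS}. An indexed
grammar simulates an ET0L system by first pushing the sequence of tables and
then only popping.

\subsubsection{The gap theorem.}
Our first main theorem is the following; see also \cref{tab:results}.

\begin{theorem}\label{thm:gap}
Let $L$ be an ET0L language or the language of an unambiguous indexed grammar.
Then $L$ has quasi-polynomial growth or stretched exponential growth.
\end{theorem}

Both bounds are optimal. In \cref{sec:exp}, we obtain for each $d\ge1$
languages in both classes with $\log g_L(n)=\Theta((\log n)^d)$ and with
$\log g_L(n)=\Theta(n^{1/d})$.

The theorem also allows one to exclude languages by counting alone. For
example, let $L$ consist of the words $a^{d_1}b\cdots a^{d_k}bc^m$, where
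$d_1<\cdots<d_k$ are some of the divisors of $m\ge1$. The number $\tau(m)$ of
divisors is $m^{o(1)}$, so $g_L(n)\le 2^{n^{o(1)}}$. On the other hand,
$g_L(3m^2)\ge2^{\tau(m)}$, and $\tau(m)$ is not bounded by any power of
$\log m$. Hence $L$ lies in neither class.

\subsubsection{Cells and rank.}
We derive \cref{thm:gap} from a statement about arbitrary indexed grammars. In
a derivation tree, we regard each application of a push production as creating
a new object on the stack, a \emph{cell}. Descendants inherit the cell until
they pop it. A cell pushed directly on top of a cell $d$ is a \emph{child} of
$d$. With an extra root for the empty stack, the cells form a tree.

A \emph{copy of height $r$} in this tree is an embedding of the complete
binary tree of height $r$ that preserves and reflects the ancestor relation.
The \emph{rank} of a cell is the largest height of a copy in its subtree. The
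rank of the derivation tree is that of the root. For example, the grammar that
simulates an ET0L system only has derivation trees of rank $0$, because its
cells form a chain.

\begin{theorem}\label{thm:rank}
Let $G$ be an indexed grammar such that $L(G)$ does not have stretched
exponential growth. Then for each $r$, the set of words with a derivation tree
of rank at most $r$ has quasi-polynomial growth.
\end{theorem}

\begin{proposition}\label{prop:unamb}
If $G$ is unambiguous and has derivation trees of arbitrarily large rank, then
$L(G)$ has stretched exponential growth.
\end{proposition}

\Cref{thm:gap} follows at once from these two statements, which we prove in
\cref{sec:tables,sec:gap}.

\subsubsection{Exponential growth.}
Our second main theorem is proved in \cref{sec:exp}.

\begin{theorem}\label{thm:undec}
It is undecidable whether the language of a given ET0L system has exponential
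growth, and whether it has intermediate growth. The same holds for indexed
grammars that are promised to be unambiguous.
\end{theorem}

\subsubsection{What remains open.}
We do not prove the gap for all indexed languages: Ambiguous grammars of
unbounded rank are not covered. We also leave open whether one can decide on
which side of the gap a language lies, or whether it has polynomial growth.

\section{Translating indexed derivations into table derivations}
\label{sec:tables}

Fix an indexed grammar $G$. We may assume that no production has an empty
right-hand side (see Appendix~\ref{app:eps}). We may also assume that $S$
occurs only in one production $S\to S'\$$, where $\$$ is a new stack symbol
that is never popped. In this section, we present derivations of $G$ as
sequences of tables. We use infinitely many tables, but a fixed finite
alphabet.

\subsubsection{Scopes.}
Write $A\leadsto x$ if $A[\varepsilon]\der^*x[\varepsilon]$. Suppose the cell
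$d$ is pushed at a node labeled $A[s]$. The \emph{scope} of $d$ is the part of
the derivation tree that starts at this node and ends, on each branch, at a
terminal or just after $d$ is popped. Its nonterminal leaves, which all carry
the stack $s$, are its \emph{holes}. After removing $s$ from all stacks, the
scope is a derivation $A\leadsto x$. The scope of the cell $\$$ is the whole
tree and has no holes.

\subsubsection{Tables.}
We add \emph{markers} $\rmk$ and $\lm_A$ for $A\in N$, and set
\[
V=N\cup\Sigma\cup\{\lm_A\mid A\in N\}\cup\{\rmk\},\qquad
\Delta=\Sigma\cup\{\lm_S,\rmk\}.
\]
A word is \emph{valid} if it has the form $\lm_Ax\rmk$ with $A\leadsto x$.
Thus, the valid words over $\Delta$ are the words $\lm_Sw\rmk$ with
$w\in L(G)$. From now on, a table is of one of the following three kinds. All
of them leave terminals unchanged.
\begin{description}
\item[Inner] Markers are unchanged. For $C\in N$, the set $t(C)$ is a finite
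set of words $z$ with $C\leadsto z$.
\item[Wrap] For some $B\leadsto xAy$, we have $t(\lm_A)=\{\lm_Bx\}$ and
$t(\rmk)=\{y\rmk\}$. Other markers have no image, and nonterminals are
unchanged.
\item[Pop] For some production $B\to Af$, we have $t(\lm_A)=\{\lm_B\}$ and
$t(\rmk)=\{\rmk\}$. Other markers have no image. For $C\in N$, the set $t(C)$
is a finite set of words $z$ with $C[f]\der^*z[\varepsilon]$.
\end{description}
Each table turns valid words into valid words and erases no letter. A marker
produces exactly one marker, and other letters produce none.

By Higman's lemma, each set $\{z\mid C[f]\der^*z[\varepsilon]\}$ has finitely
many minimal elements in the scattered subword order. Let $\kappa\ge1$ bound
their lengths. If $C[fs]$ derives a terminal word, then it derives a shortest
one via $z[s]$ for such a minimal $z$.

\subsubsection{Steps and paths.}
An alphabet $U\subseteq V$ is \emph{live} if each of its letters occurs in a
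valid word over $U$. A \emph{step} is a tuple $(U,t,h,U')$, where $U$ and $U'$
are live, $t$ is a table, and $h\colon U^*\to U'^*$ is a morphism with
$h(A)\in t(A)$ for all $A\in U$. We require $|h(A)|\le\kappa$ unless $A$ is a
marker. We think of $h$ as the \emph{canonical} way of applying $t$.

A \emph{path} $v$ is a sequence of steps with matching alphabets. It is a
\emph{loop} if it is non-empty and ends where it starts. It is \emph{final} if
it ends in a subset of $\Delta$. We write $x\der_vy$ if applying the tables of
$v$ can turn $x$ into $y$, with every word on the way over the respective
alphabet. Applying the morphisms of $v$ in order gives a morphism $h_v$ with
$x\der_vh_v(x)$. For a final path $\sigma$, let
$L_\sigma(x)=\{p\mid x\der_\sigma p\}$. A final path is \emph{$n$-short} if
$|h_\sigma(A)|\le n$ for each of its suffixes $\sigma$ and each letter $A$ in
the first alphabet of $\sigma$.

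In a derivation $x_0\der x_1\der\cdots\der x_\ell$ along a final path, the
\emph{yield} of a letter occurrence in $x_i$ is the interval of $x_\ell$ that
descends from it.

\subsubsection{Unfolding a derivation tree.}
Let $T$ be a derivation tree for $w$, and let $n\ge|w|+2$. Let
$d_0,\ldots,d_m$ be cells, where $d_0$ is the cell $\$$ and $d_{j+1}$ is a
child of $d_j$. The \emph{expansion} of a node of $T$ is its production if
that is plain, and the scope of the new cell if it is a push. Nodes that apply
a pop have no expansion.

We grow a connected fragment of $T$, starting with the single node at which
$d_m$ first appears on the stack. There is one round for each $j=m,\ldots,0$.
At its beginning, the root and the nonterminal leaves of the fragment have top
cell $d_j$.
\begin{enumerate}
\item As long as the root is not the node at which $d_j$ first appears, it is
a leaf of the expansion of an ancestor with top cell $d_j$. Add that
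expansion.
\item As long as some leaf has an expansion, add it.
\item Add the pop productions at all nonterminal leaves, and the push of $d_j$
above the root.
\end{enumerate}
After this round, the fragment is the scope of $d_j$. Every scope added during
the round belongs to a child of $d_j$ that is not among $d_0,\ldots,d_m$.

Represent a fragment with root label $A$ and leaf word $x$ by $\lm_Ax\rmk$.
Then the three operations are applications of wrap, inner, and pop tables,
respectively. We obtain valid words
$x_0\der\cdots\der x_\ell=\lm_Sw\rmk$ with $|x_0|=3$, which we call the
\emph{unfolding of $T$ from $d_m$}. Each non-marker occurrence is a node of
$T$ and has the same yield as in $T$.

\begin{lemma}\label{lem:unfold}
The unfolding is a derivation along an $n$-short path.
\end{lemma}
\begin{proof}
Let $U_0$ be the set of letters of $x_0$. Given $U_{i-1}$, define $h_i$ as
follows. On markers and terminals, there is no choice. For a nonterminal $C$,
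let $h_i(C)=C$ in an inner or wrap step. In a pop step from stack $fs$, let
$h_i(C)$ be a word $z$ with $|z|\le\kappa$ via which $C[fs]$ derives a shortest
terminal word. The table $t_i$ consists of $h_i$ and the replacements actually
used. Let $U_i$ consist of the letters of $x_i$ and of the words $h_i(A)$,
$A\in U_{i-1}$.

By induction, each nonterminal in $U_i$, with the current stack, derives a
terminal word of length at most $|w|$. In particular, $h_{i+1}$ is well
defined. Also, $U_i$ is live, because $x_i$ is valid and $h_i$ maps valid words
to valid words. Under the remaining morphisms, each nonterminal in $U_i$
becomes a shortest terminal word. Consequently, the image of a marker is no
longer than its yield. Hence the path is $n$-short.
\end{proof}

\section{Proving the gap}\label{sec:gap}

\subsubsection{Proof overview.}
We first prove \cref{thm:rank}. So suppose that $L(G)$ does not have stretched
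exponential growth. As a word has only quadratically many factors, this
implies:
\begin{quote}
$(\star)$ There is no polynomial $\pi$ such that for every $k$, the valid words
over $\Delta$ of length at most $\pi(k)$ have at least $2^k$ different factors.
\end{quote}
From $(\star)$, we deduce two restrictions on loops. A letter that can
duplicate itself only derives prefixes of one periodic word
(\cref{lem:branching}). A letter that reproduces itself along a slow loop can
only extend its word along one infinite word in each direction
(\cref{lem:spine}). Factors near the start of these infinite words will be
called basic. We then show that there are few basic words (\cref{lem:few}),
and that each word of bounded rank is a product of few of them.

Throughout, $n\ge4$ and $K=2|V|$. Constants hidden in $O(\cdot)$ depend only on
$G$ and the rank bound $r$.

\subsubsection{Types.}
The \emph{type} of a path $v$ from $U$ to $U'$ is $(U,U',M,R)$, where
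\[
M(A,B)=\min(2,|h_v(A)|_B),\qquad
R=\{(A,B)\mid A\der_vxBy\text{ for some }x,y\}.
\]
When paths are concatenated, the matrices multiply, with entries capped at
$2$. The relations compose, because letters that are not being followed can be
rewritten canonically. Hence the types, with a zero for undefined products,
form a finite semigroup.

By Simon's theorem~\cite{Simon}, every non-empty path has a \emph{factorization
tree} whose height is bounded in terms of this semigroup. Its leaves are steps,
and each inner node is the concatenation of its two or more children. If there
are more than two children, they all have the same idempotent type.

Let $e=(U,U,M,R)$ be idempotent. Then $R$ is transitive. For $A\in U$, let
$\rho(A)$ be the number of letters $B$ with $B=A$ or $(A,B)\in R$. Then
\begin{equation}\label{eq:rho}
(A,B)\in R\ \text{ implies }\ \rho(B)\le\rho(A),
\text{ with equality only if }(B,A)\in R.
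\end{equation}
We call $e$ \emph{slow} if $M(A,A)\le1$ for all $A\in U$. If $e$ is not slow,
then $k$ loops of type $e$ canonically produce at least $2^k$ copies of some
letter. Hence an $n$-short path has at most $\log n$ consecutive loops of this
type.

For slow $e$, write $B\prec A$ if $B\ne A$ and $M(A,B)\ge1$. This is a strict
partial order. Indeed, the support of $M=M^2$ is transitive. Moreover,
$A\prec B\prec A$ would give $M(A,A)\ge1$ and then $M^2(A,A)=2$.

\subsubsection{Branching letters.}
A letter $A$ is \emph{branching at $U$} if $A\der_vxAyAz$ for some loop $v$ at
$U$. For each such pair $(U,A)$, we fix one such derivation. Note that $Ay$
contains no marker.

\begin{lemma}\label{lem:branching}
Let $A$ be branching at $U$, and let $\sigma$ be a final path from $U$. Then
every $p\in L_\sigma(A)$ is a prefix of $h_\sigma(Ay)^\omega$.
\end{lemma}
\begin{proof}
Let $p_0=h_\sigma(A)$ and $q=h_\sigma(y)$. If $pqp_0=p_0qp$, then $pq$ and
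$p_0q$ commute, and the claim follows. Otherwise, $L_\sigma(AyA)$ contains two
different words of the same length. Take a valid word over $U$ that contains
$A$. Apply $v$ to it $j+1$ times, always rewriting $A$ into $xAyAz$ and all
other letters canonically. The result has length at most exponential in $j$
and contains $2^j$ disjoint factors $AyA$. Along $\sigma$, it derives
$2^{2^j}$ different valid words of length at most exponential in $j$. Taking
$j=\lceil\log k\rceil$ contradicts $(\star)$.
\end{proof}

\subsubsection{Triangular recurrences.}
We now consider maps $\{1,2\}^*\to\Delta^*$ and multiply them pointwise. A
\emph{triangular system} is a list $Z_1,\ldots,Z_m$ of such maps that satisfies
\[
Z_l(\alpha i)=P_{l,i}(\alpha)\,Z_l(\alpha)\,Q_{l,i}(\alpha)
\qquad(\alpha\in\{1,2\}^*,\ i\in\{1,2\}),
\]
where $P_{l,i}$ and $Q_{l,i}$ are fixed, possibly empty, products of maps from
$Z_1,\ldots,Z_{l-1}$. A map is \emph{triangular} if it is a product of members
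of a triangular system. Triangular maps are closed under products. Moreover,
if $Z(\alpha i)=P_i(\alpha)Z(\alpha)Q_i(\alpha)$ with triangular $P_i,Q_i$,
then $Z$ is triangular, whatever $Z(\varepsilon)$ is.

Appending $i$ to $\alpha$ multiplies the vector $(|Z_l(\alpha)|)_l$ by a
unitriangular matrix $T_i$ over $\N$. The entries of the product $T_\alpha$
along $\alpha$ are polynomially bounded in $|\alpha|$. Hence, so is
$|Z(\alpha)|$ for every triangular $Z$.

\begin{lemma}\label{lem:triangular}
Let $P_1,P_2$ be triangular, and suppose that neither of $P_1(\varepsilon)$,
$P_2(\varepsilon)$ is a suffix of the other. Define
$Z(\varepsilon)=\varepsilon$ and $Z(\alpha i)=P_i(\alpha)Z(\alpha)$. Then there
are $\gamma_1,\gamma_2\in\{1,2\}^*$ such that $Z$ takes $2^k$ different values
on $\{\gamma_1,\gamma_2\}^k$, for every $k$.
\end{lemma}
\begin{proof}
Take a triangular system $Z_1,\ldots,Z_m$ with $Z_m=Z$ in which $P_1,P_2$ are
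products of earlier members. There are $2^k$ words $\alpha$ of length $k$, but
only polynomially many matrices $T_\alpha$. So two different words of equal
length have the same matrix. As $T_1$ and $T_2$ are invertible, we can cancel
their common prefix. This gives words $\beta_1,\beta_2$ such that
$T_{\beta_1}=T_{\beta_2}$ and $\beta_i$ begins with $i$.

The recurrences give $Z(\alpha\beta_i)=D_i(\alpha)Z(\alpha)$, where $D_i$ is a
fixed product of members of the system. Since $T_{\beta_1}=T_{\beta_2}$, we
have $|D_1(\alpha)|=|D_2(\alpha)|$ for all $\alpha$. Since $D_i(\varepsilon)$
ends in $P_i(\varepsilon)$, we have $D_1(\varepsilon)\ne D_2(\varepsilon)$.
Free groups are residually finite, so some morphism $\varphi$ from $\Delta^*$
to a finite group $H$ distinguishes these two words.

Appending $i$ to $\alpha$ transforms the tuple $(\varphi(Z_l(\alpha)))_l$ by a
fixed map $H^m\to H^m$. This map is a permutation, because the old entries can
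be recovered in the order $l=1,\ldots,m$. Let $\gamma_i$ be a positive power of
$\beta_i$ that induces the identity. Then for all
$\alpha\in\{\gamma_1,\gamma_2\}^*$, we have
$\varphi(D_i(\alpha))=\varphi(D_i(\varepsilon))$. Thus $D_1(\alpha)$ and
$D_2(\alpha)$ are different words of the same length. Finally,
$Z(\alpha\gamma_i\alpha')$ ends in $D_i(\alpha)Z(\alpha)$ for every $\alpha'$.
Hence two different sequences of choices between $\gamma_1$ and $\gamma_2$
give different values.
\end{proof}

\subsubsection{Slow loops.}
A final path is \emph{$e$-padded} if it begins with $K$ loops of type $e$. The
next lemma is the core of the proof.

\begin{lemma}\label{lem:spine}
Let $e$ be slow and let $\sigma$ be $e$-padded. For $i=1,2$, let $v_i$ be a
loop of type $e$ with $A\der_{v_i}x_iAy_i$. If $p_i\in L_\sigma(x_i)$, then one
of $p_1,p_2$ is a suffix of the other. If $q_i\in L_\sigma(y_i)$, then one of
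$q_1,q_2$ is a prefix of the other.
\end{lemma}
\begin{proof}
We prove the first statement; the second is symmetric. Let $e=(U,U,M,R)$, and
let $\sigma$ begin with $u=u_1\cdots u_K$, where each $u_j$ has type $e$. Define
\[
\sigma_\varepsilon=\sigma,\qquad \sigma_{\alpha i}=u\,v_i\,\sigma_\alpha .
\]
Each $\sigma_\alpha$ begins with $u$. For $0\le j\le K$, let $\sigma^j_\alpha$
be $\sigma_\alpha$ without its prefix $u_1\cdots u_j$. Then
\[
\sigma^j_{\alpha i}=v_{i,j}\,\sigma^j_\alpha,\qquad\text{where }
v_{i,j}=u_{j+1}\cdots u_K\,v_i\,u_1\cdots u_j
\]
is a loop of type $e$. Also, $\sigma^j_\alpha=u_{j+1}\sigma^{j+1}_\alpha$ for
$j<K$.

\smallskip\noindent\emph{Claim 1. For $B\in U$ and $j\le|V|$, the map
$\alpha\mapsto h_{\sigma^j_\alpha}(B)$ is triangular.}

Let $b$ be the number of letters $\prec B$. We prove the claim for all
$j\le K-b$, by induction on $b$. If $M(B,B)=1$, then $h_{v_{i,j}}(B)=xBy$,
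where all letters of $xy$ are $\prec B$. This is a triangular recurrence. If
$M(B,B)=0$, then $b\ge1$, so $j<K$, and all letters of $h_{u_{j+1}}(B)$ are
$\prec B$. Our map is then a product of the maps for these letters and $j+1$.

\smallskip\noindent\emph{Claim 2. Let $B\in U$, $j+\rho(B)\le|V|$, and
$p\in L_{\sigma^j_\varepsilon}(B)$. Then there is a triangular $X$ with
$X(\varepsilon)=p$ and $X(\alpha)\in L_{\sigma^j_\alpha}(B)$ for all $\alpha$.}

We use induction on $\rho(B)$. If $(B,B)\in R$, choose derivations
$B\der_{v_{i,j}}z_iBz_i'$ and set
\[
X(\varepsilon)=p,\qquad
X(\alpha i)=h_{\sigma^j_\alpha}(z_i)\,X(\alpha)\,h_{\sigma^j_\alpha}(z'_i).
\]
This map is triangular by Claim~1. If $(B,B)\notin R$, then the derivation of
$p$ begins with some $B\der_{u_{j+1}}B_1\cdots B_l$. By \eqref{eq:rho} and
transitivity, $B_1,\ldots,B_l$ have smaller $\rho$ than $B$. We apply the
induction hypothesis, for $j+1$, to the factors of $p$ that they derive, and
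multiply the resulting maps.

\smallskip
By Claim~2 for $j=0$, there are triangular maps $X_i$ with
$X_i(\varepsilon)=p_i$ and $X_i(\alpha)\in L_{\sigma_\alpha}(x_i)$. Since
$(A,A)\in R$, we have $A\der_uxAy$ for some $x,y$, and thus
\[
A\der_{uv_i}h_{v_i}(x)\,x_i\,A\,y_i\,h_{v_i}(y).
\]
Let $P_i(\alpha)=h_{\sigma_\alpha}(h_{v_i}(x))\,X_i(\alpha)$, and define
\begin{align*}
Z(\varepsilon)&=\varepsilon, & Z(\alpha i)&=P_i(\alpha)\,Z(\alpha),\\
Y(\varepsilon)&=h_\sigma(A), &
Y(\alpha i)&=Y(\alpha)\,h_{\sigma_\alpha}(y_i\,h_{v_i}(y)).
\end{align*}
All these maps are triangular, and $Z(\alpha)Y(\alpha)\in L_{\sigma_\alpha}(A)$
by induction on $|\alpha|$. As $U$ is live, there is a valid word $x'Ay'$ over
$U$. Then
$h_{\sigma_\alpha}(x')Z(\alpha)Y(\alpha)h_{\sigma_\alpha}(y')$ is a valid word
over $\Delta$, of length polynomial in $|\alpha|$.

Now $P_i(\varepsilon)$ ends in $p_i$. If neither of $p_1,p_2$ were a suffix of
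the other, then by \cref{lem:triangular}, the factors $Z(\alpha)$ would
contradict $(\star)$.
\end{proof}

\subsubsection{Basic words.}
Consider a slow type $e$ and a letter $A$ such that $A\der_vxAy$ for some loop
$v$ of type $e$ and some $x\ne\varepsilon$. For each such pair $(e,A)$, fix
$v,x,y$. If some choice satisfies $xAy=h_v(A)$, we take such a choice. For a
non-erasing morphism $c$, define the left-infinite word
\[
\lambda_{e,A}(c)=\cdots c(h_v^2(x))\,c(h_v(x))\,c(x).
\]
Along $v^k$, the letter $A$ derives a word beginning with
$h_v^{k-1}(x)\cdots h_v(x)xA$. Therefore, \cref{lem:spine} shows the following
for every $e$-padded $\sigma$ and every loop $v'$ of type $e$:
\begin{equation}\label{eq:ray}
\text{if }A\der_{v'}x'Ay',\text{ then every word in }L_\sigma(x')
\text{ is a suffix of }\lambda_{e,A}(h_\sigma).
\end{equation}
Symmetrically, we define right-infinite words for the right-hand side.

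The \emph{rays} of a final path $\sigma$ from $U$ are these left- and
right-infinite words, for slow types at $U$ and $c=h_\sigma$, together with the
periodic words of \cref{lem:branching}. A path has $O(1)$ rays. They depend
only on $U$ and on the values of $h_\sigma$ on non-markers. A word is
\emph{basic} (for $n$) if it is a letter, or a factor of the $n$ letters at the
finite end of a ray of an $n$-short path.

\begin{lemma}\label{lem:few}
There are at most $2^{(\log n)^{O(1)}}$ basic words.
\end{lemma}
\begin{proof}
It suffices to prove this bound for the words $h_\sigma(A)$, where $\sigma$ is
$n$-short and $A$ is not a marker. We compute them by circuits over words. A
gate is a letter, a binary concatenation, or a \emph{ray gate}. A ray gate is
specified by a side, a slow type $e$, a letter $B$, and a number $\ell\le n$.
For the left side, it receives words $c(C)$ for $C\prec B$ and outputs the last
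$\ell$ letters of $\lambda_{e,B}(c)$. We only allow this gate if the derivation
fixed for $(e,B)$ is canonical, so that $\lambda_{e,B}(c)$ depends only on
these inputs. The right side is symmetric. A circuit with $m$ gates has a
description of $O(m\log(mn))$ bits. Hence it is enough to show the following
and apply it with empty $\sigma$.

\smallskip\noindent\emph{Claim. If $v\sigma$ is $n$-short and $A$ is not a
marker, then $h_{v\sigma}(A)$ is computed by $(\log n)^{O(1)}$ gates from the
words $h_\sigma(B)$, where $B$ occurs in $h_v(A)$.}

\smallskip
We use induction on the height of a factorization tree for $v$. Each level
will multiply the bound by $O(\log n)$, and the height is $O(1)$. For a single
step, $\kappa$ gates suffice. Otherwise, let $v_1,\ldots,v_k$ be the children
of the root, and let $c_j=h_{v_{j+1}\cdots v_k\sigma}$. If
$k\le K+|V|+\log n$, we combine the circuits for all children and all letters
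that are needed.

For larger $k$, all $v_j$ have the same slow type $e$. Let $m=k-K>|V|$, and let
$D$ be the set of letters of $h_v(A)$. By idempotence, $h_{v_j}(B)\in D^+$ for
all $j$ and all $B\in D\cup\{A\}$. First, we compute $c_m(B)$ for $B\in D$,
using the circuits for the last $K$ children. For $j<m$ and $B\in D\cup\{A\}$,
we obtain $c_j(B)$ as follows.
\begin{itemize}
\item If $M(B,B)=1$, then $h_{v_{j+1}\cdots v_m}(B)=xBy$, so
$c_j(B)=c_m(x)c_m(B)c_m(y)$. If $x\ne\varepsilon$, then the derivation fixed
for $(e,B)$ is canonical. By \eqref{eq:ray}, one ray gate computes $c_m(x)$.
The same holds for $y$.
\item If $M(B,B)=0$, then the circuit for $v_{j+1}$ computes $c_j(B)$ from
words $c_{j+1}(C)$ with $C\prec B$.
\end{itemize}
Starting from $c_0(A)$, the index $j$ only increases when the letter decreases
in $\prec$. So we only need $j<|V|$, and we use $O(1)$ circuits for children
and $O(1)$ further gates.
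\end{proof}

\subsubsection{Decomposition into basic words.}
Consider a derivation $x_0\der\cdots\der x_\ell$ along an $n$-short path, with
$|x_\ell|\le n$. An occurrence in $x_i$ \emph{splits into $b$ pieces at level
$j\ge i$} if its yield can be cut into at most $b$ intervals, each of which
carries a basic word or is the yield of an occurrence in $x_j$.

\begin{lemma}\label{lem:split}
Suppose that for all $i<j$, every occurrence in $x_i$ splits into $b$ pieces at
level $i+1$. Then every occurrence in $x_0$ splits into $(b\log n)^{O(1)}$
pieces at level $j$.
\end{lemma}
\begin{proof}
Take a factorization tree of height $O(1)$ for the first $j$ steps. Say that a
node has \emph{bound} $b'$ if every occurrence at its first level splits into
$b'$ pieces at its last level. It suffices to show that if all children of a
node have bound $b'$, then the node has bound $(b'\log n)^{O(1)}$. For two
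children, it has bound $b'^2$.

So let the children $v_1,\ldots,v_k$ have the idempotent type $e=(U,U,M,R)$.
Number the levels that delimit them as \emph{boundaries} $0,\ldots,k$. We show
by induction on $\rho(A)$ that an occurrence $\nu$ of $A$ at any boundary splits
into $O(b'\log n)^{\rho(A)}$ pieces at boundary $k$. If $A$ is branching at $U$,
then the yield of $\nu$ is basic by \cref{lem:branching}.

Otherwise, consider the descendants of $\nu$ at later boundaries whose label
$B$ has $\rho(B)=\rho(A)$. By \eqref{eq:rho}, each such $B$ can produce $A$
along a loop of type $e$. Since $A$ is not branching, there is at most one such
descendant at each boundary. Together with $\nu$, they form a chain of
occurrences $\nu_i$ at consecutive boundaries $i$. We walk down this chain,
starting at $\nu$. At $\nu_i$ with $i<k$, we do the following.
\begin{enumerate}
\item Suppose $e$ is slow and some $\nu_{i'}$ with $i<i'\le k-K$ has the same
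label as $\nu_i$. Then we move to the last such $\nu_{i'}$. The path from
boundary $i'$ on is $e$-padded. By \eqref{eq:ray} and its mirror image, the
yield of $\nu_i$ is that of $\nu_{i'}$ with at most one basic word on each side.
\item Otherwise, we split $\nu_i$ into $b'$ pieces at boundary $i+1$. We move to
$\nu_{i+1}$ if its yield is one of the pieces, and stop if not.
\end{enumerate}
The first case occurs at most $|V|$ times. The second occurs at most $|V|+K$
times if $e$ is slow, and at most $k\le\log n$ times if it is not. This cuts
the yield of $\nu$ into $O(b'\log n)$ intervals. Each is basic, or the yield of
$\nu_k$, or the yield of an occurrence at a boundary whose label has smaller
$\rho$. To the latter, we apply the induction hypothesis.
\end{proof}

\begin{proof}[\cref{thm:rank}]
Let $T$ be a derivation tree for a word $w$ with $|w|+2\le n$. We claim that
if a cell $d$ has rank at most $r$, then the yield of the root of its scope can
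be cut into $(\log n)^{O(1)}$ intervals, each basic or the yield of a hole of
the scope. We use induction on $r$.

Starting at $d$, repeatedly pass to a child of largest rank, until reaching a
cell $d'$ without children. Every child that branches off this chain has rank
less than $r$, since two siblings of rank $r$ would give $d$ rank at least
$r+1$. In particular, there is no such child if $r=0$. Take the unfolding of
$T$ from $d'$, and let $j$ be the level at which the round for $d$ ends.

Before level $j$, every occurrence splits into $(\log n)^{O(1)}$ pieces at the
next level. This is clear for steps that only add productions of $G$. For an
inner step that adds a scope, it is the induction hypothesis. If a wrap step
adds a scope, then each marker produces a marker and the leaves on one side of
a hole of that scope. We restrict the decomposition of the scope to this side,
which is possible because factors of basic words are basic.

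By \cref{lem:unfold,lem:split}, the three letters of $x_0$ split into
$(\log n)^{O(1)}$ pieces at level $j$. The non-markers in $x_j$ are the leaves
of the scope of $d$, so they are terminals or holes. Restricting the
decomposition to their yields proves the claim.

The scope of the cell $\$$ has no holes. So if $T$ has rank at most $r$, then
$w$ is a product of $(\log n)^{O(1)}$ basic words. By \cref{lem:few}, there are
at most $2^{(\log n)^{O(1)}}$ such products.
\end{proof}

\subsubsection{Unambiguous grammars.}
We no longer assume $(\star)$. We will use that a complete binary tree of height
$qr$ whose nodes have $q$ colors contains a monochromatic copy of height $r$.
(By induction, height $r_1+\cdots+r_q$ gives a copy of height $r_i$ in color $i$
for some $i$.)

\begin{proof}[\cref{prop:unamb}]
Color each cell by the root label of its scope and the set of labels of its
holes. Some derivation tree $T$ has a copy of height $|N|+1$ in a single color
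$(A,N_0)$. We find in it a cell $d$ with two incomparable descendants $d_1,d_2$
such that one of the following holds.
\begin{enumerate}[label=(\roman*)]
\item The cells $d_1$ and $d_2$ are pushed at incomparable nodes of $T$.
\item Some branch of $T$ traverses the scope of $d_1$ and then that of $d_2$.
It leaves the scopes of $d_1$, $d_2$, and $d$ through holes with the same label
$B$.
\end{enumerate}
Indeed, if (i) is impossible, then all cells of the copy are pushed on one
branch. Recolor each of them by the label of the hole through which this branch
leaves its scope, with one more color if there is no such hole. Take a
monochromatic copy $d,d_1,d_2$ of height $1$, with $d_1$ pushed before $d_2$.
As these two cells are incomparable, the branch does leave the scope of $d_1$.
This gives (ii).

We view scopes as derivations $A\leadsto x$. Let $\Theta$ be the set of all
scopes with root label $A$ and hole labels in $N_0$. In case (ii), they come
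with one distinguished hole labeled $B$. Any $\theta\in\Theta$ can replace the
scope of $d$, $d_1$, or $d_2$: To each hole of $\theta$, attach a copy of the
subtree at an original hole with the same label.

For $\theta_1,\theta_2\in\Theta$, let $\theta_1*\theta_2$ be obtained from the
scope of $d$ by replacing the scope of $d_i$ with $\theta_i$ for $i=1,2$. In
case (ii), the distinguished hole of $\theta_i$ continues along the branch, so
that the one of $\theta_1$ leads to $\theta_2$, and the one of $\theta_2$ leads
to the distinguished hole of the result. All other holes receive unmodified
subtrees of the scope of $d$. Then $\theta_1*\theta_2\in\Theta$, and its size is
linear in $|\theta_1|+|\theta_2|$.

Let $\Theta_0$ consist of the scopes of $d$ and $d_1$, which differ in size,
and let $\Theta_{k+1}=\Theta_k*\Theta_k$. By induction, $\Theta_k$ has $2^{2^k}$
members, which are different even without their distinguished holes. This is
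because in $\theta_1*\theta_2$, we find $\theta_1$ at a fixed node, and knowing
$\theta_1\in\Theta_k$ tells us where to find $\theta_2$. Replacing the scope of
$d$ in $T$ by the members of $\Theta_k$ gives $2^{2^k}$ derivation trees of size
at most exponential in $k$. Since $G$ is unambiguous, they derive different
words.
\end{proof}

\section{Exponential growth}\label{sec:exp}

In this section, we prove \cref{thm:undec}. A function $F\colon\Gamma^*\to\N$
is \emph{$\N$-rational} if $F(W)=\iota\,\mu(W)\,\eta$ for vectors $\iota,\eta$
over $\N$ and a morphism $\mu$ into square matrices over $\N$. These functions
are effectively closed under sum, pointwise product, Cauchy product, reversal,
and the star of functions that vanish on $\varepsilon$~\cite{BR}.

\begin{lemma}\label{lem:series}
Let $E,F\colon\Gamma^*\to\N$ be $\N$-rational, let $\mathcal W\subseteq\Gamma^*$
be regular, and let $a,b,c\notin\Gamma$. One can construct an unambiguous
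indexed grammar and an ET0L system for
\[
L=\{W\,x\,c^{F(W)}\mid W\in\mathcal W,\ x\in\{a,b\}^{E(W)}\}.
\]
\end{lemma}
\begin{proof}
Take representations of the reversals of $E$ and $F$, and use their disjoint
index sets as nonterminals. The grammar pushes a symbol $\bot$. It then follows
a deterministic automaton for $\mathcal W$, printing and pushing each letter of
$W$. In an accepting state, it may produce $\iota(q)$ copies of each $q$, those
for $E$ first. Popping $\gamma\in\Gamma$ turns $q$ into $\mu(\gamma)(q,q')$
copies of each $q'$. All these copies are listed in a fixed order. Popping
$\bot$ turns $q$ into any word of $\{a,b\}^{\eta(q)}$ if $q$ belongs to $E$, and
into $c^{\eta(q)}$ if it belongs to $F$. This generates $L$, and the derivation
tree is determined by $W$ and $x$.

The ET0L system uses the pop productions as tables, under regular control. One
additional letter prints $W$ from right to left as the tables are applied.
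\end{proof}

For $\mathcal W=\Gamma^*$ with a single letter and $k=|W|$, the choice
$(E,F)=(k^d,2^k)$ gives $\log g_L(n)=\Theta((\log n)^d)$, and $(E,F)=(k,k^d)$
gives $\log g_L(n)=\Theta(n^{1/d})$. These are the examples announced in
\cref{sec:results}.

\begin{proof}[\cref{thm:undec}]
We reduce from Post's correspondence problem: Given non-erasing morphisms
$\varphi_1,\varphi_2\colon\Lambda^*\to\{1,2\}^*$, is there a \emph{solution}
$w\in\Lambda^+$ with $\varphi_1(w)=\varphi_2(w)$? Let $m_i(w)$ be the number
with ternary expansion $\varphi_i(w)$. This function is $\N$-rational, and so
are
\[
E_0=2m_1m_2\qquad\text{and}\qquad F_0=m_1^2+m_2^2 .
\]
For $w\in\Lambda^+$, we have $2\le E_0(w)\le F_0(w)$ and $F_0(w)\ge2^{|w|}$.
Moreover, $E_0(w)=F_0(w)$ if and only if $w$ is a solution. Let
$\mathcal W=(\Lambda^+\#)^+$. For $W=w_1\#\cdots w_k\#\in\mathcal W$, set
\[
E(W)=k\cdot\prod_{i=1}^kE_0(w_i),\qquad F(W)=|W|\cdot\prod_{i=1}^kF_0(w_i),
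\]
and let both vanish outside $\mathcal W$. By the closure properties above, $E$
and $F$ are $\N$-rational. Let $L$ be the language from \cref{lem:series}. Each
$W\in\mathcal W$ contributes $2^{E(W)}$ words, whose length lies between $F(W)$
and $3F(W)$.

For any fixed $w\in\Lambda^+$ and $W=(w\#)^k$, we have $E(W)\ge2^k$, while
$F(W)$ is at most exponential in $k$. So $L$ always has stretched exponential
growth. If $w$ is a solution, then $F(W)=(|w|+1)E(W)$, so the growth is
exponential.

Now suppose there is no solution. We claim that $E(W)/F(W)\to0$ as
$|W|\to\infty$. Fix $\ell\ge1$, and let $\vartheta<1$ be the largest value of
$E_0(w)/F_0(w)$ with $1\le|w|\le2\ell$. If $k\le|W|/\ell$, then
$E(W)/F(W)\le1/\ell$. Otherwise, at least $k/2$ of the $w_i$ have length at most
$2\ell$, and hence $E(W)/F(W)\le\vartheta^{k/2}\le\vartheta^{|W|/(2\ell)}$. As
$\ell$ was arbitrary, the claim follows.

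Thus for every $\delta>0$, there is a $C$ with $E(W)\le\delta F(W)+C$ for all
$W$. Since $F(W)\ge2^{|W|/2}$, only polynomially many $W\in\mathcal W$ have
$F(W)\le n$. Hence $g_L(n)\le2^{o(n)}$. Therefore, the growth of $L$ is
exponential if there is a solution, and intermediate if there is none.
\end{proof}

\appendix
\section{Additional material on \cref{sec:tables}}\label{app:eps}

We recall how empty right-hand sides are removed, to check that this preserves
unambiguity and does not increase ranks. For a stack $s$, let
$O(s)=\{A\in N\mid A[s]\der^*\varepsilon\}$. We have $A\in O(fs)$ if and only if
$A[f]\der^*z[\varepsilon]$ for some $z\in O(s)^*$. Hence $O(fs)$ depends only on
$f$ and $O(s)$, and we write it as $f\cdot O(s)$.

The new grammar has nonterminals $(A,X)$ and stack symbols $(f,X)$ for
$X\subseteq N$, and start symbol $(S,O(\varepsilon))$. The productions
$A\to Bf$, $A\to x$, and $Af\to x$ become
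\[
(A,X)\to(B,f\cdot X)(f,X),\qquad (A,X)\to x',\qquad (A,f\cdot X)(f,X)\to x',
\]
respectively. Here, $x'$ ranges over the non-empty words obtained from $x$ by
deleting some occurrences of letters of $X$ and pairing the remaining
nonterminals with $X$.

Up to these annotations, which are determined by the stacks, the new derivation
trees are exactly the old derivation trees of non-empty words with all subtrees
of empty yield removed. So no word gains derivation trees, no rank increases,
and only the empty word is lost.

\end{document}
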